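\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Two crossovers in the fractal dimension of a spatially correlated percolation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study site percolation on an $L\times L$ lattice when each new site must lie within distance $d$ of an earlier one. We prove, uniformly in $d$ and $L$, that the mean mass of the first spanning cluster is of order $L^2$ times the infinite-cluster density of ordinary percolation at a distance $L/d^3+w$ above threshold, where $w$ is the width of the critical window. The fractal dimension is therefore $2$ for every fixed $d$, contrary to earlier numerical estimates. For $d=L^\gamma$ it falls linearly from $2$ at $\gamma=1/3$ to $91/48$ at $\gamma=7/12$. The mass formula holds on both the square and the triangular lattice. The numbers $7/12$ and $91/48$ are rigorous on the triangular lattice, and rest on the accepted percolation exponents on the square lattice. Between the two crossovers we also obtain the exact asymptotics of the mass and of the threshold shift.
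\end{abstract}

\maketitle

\section{Introduction}

Percolation describes how local contacts build up a connection across a whole sample, as in gels, porous rocks and diluted magnets~\cite{SA}. Its basic observables are the density at which a cluster first spans the sample and the mass of that cluster, which grows with the linear size as $L^{D_f}$.

For independent sites in two dimensions, two functions control the transition~\cite{K87}. One is the probability $\pi(n)$ that a site is connected to distance $n$ at the threshold $p_c$. The other is the correlation length $\xi$. On the triangular lattice it is proved that
\begin{equation}
\pi(n)=n^{-5/48+o(1)},\qquad \xi=|p-p_c|^{-4/3+o(1)},
\label{exps}
\end{equation}
which gives $D_f=91/48$~\cite{LSW,SW}. The same exponents are accepted for site percolation on the square lattice, although we know of no proof.

Slowly decaying correlations can change these exponents~\cite{W84}. Yang, Zhang, Bray-Ali and Haas~\cite{YZBH} examined this possibility in a model where each new site is placed within distance $d$ of the sites already present. From simulations with $L\le200$ they reported a fractal dimension that depends on $d$, with $D_f=1.99\pm0.04$ at $d=1$ and $1.80\pm0.02$ at $d=40$. They attributed the dependence to a long-range fixed point. They also saw a shallow dip of the threshold below $p_c$. Yang and Haas~\cite{YH} later simulated a periodic variant and ascribed the dip to finite size, but did not revisit the exponents.

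The model is an Eden process~\cite{Eden} of range $d$, so its spread can be analyzed as first-passage percolation~\cite{Rich,ADH}. For large $d$ it approaches a version of Deijfen's continuum growth model~\cite{Deijfen}. The density behind the front varies slowly in space, as in gradient percolation~\cite{SRG}, where Nolin proved that the front is unique~\cite{Ngrad}. Cluster masses are known for a uniform density~\cite{BCKS} and for certain prescribed profiles~\cite{CN}. We use ideas from all of these works. The added difficulties here are that the profile is generated by the occupied sites themselves, and that the cluster is observed at a random time.

We show that the mean mass of the spanning cluster satisfies
\begin{equation}
\langle M\rangle\asymp L^2\,\pi\bigl(\min\{L,\ \xi_{L,d}\}\bigr)
\label{main}
\end{equation}
for all $d$ and $L$. Here $\xi_{L,d}$ is the correlation length of ordinary percolation at a distance of order $L/d^3$ from threshold, taken to be $1$ when $L/d^3$ is large. The sign $\asymp$ means that the ratio of the two sides lies between two positive constants. With the exponents (\ref{exps}) and $d=\lfloor L^\gamma\rfloor$, this gives $\langle M\rangle=L^{D_f+o(1)}$ with
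\begin{equation}
D_f=\begin{cases}
2, & 0\le\gamma\le \frac13,\\[2pt]
2-\frac5{36}(3\gamma-1), & \frac13\le\gamma\le\frac7{12},\\[2pt]
\frac{91}{48}, & \frac7{12}\le\gamma\le1.
\end{cases}
\label{Df}
\end{equation}
All results below are analytical.

\section{Growth process}

Let $\Lambda=\{1,\dots,L\}^2$ with $L\ge2$, let $1\le d\le L$, and measure distances in the maximum norm $|\cdot|$. A uniformly chosen seed $x_0$ is occupied first. Each later site is drawn uniformly from the vacant sites within distance $d$ of an occupied one. We use free boundaries and stop when a nearest-neighbor cluster first joins the left and right sides. The number of sites in this cluster is $M$, and the occupied fraction of $\Lambda$ is then $p^*$.

The triangular version has the same growth rule, but one diagonal of every face also counts as a bond when clusters are formed. Our arguments apply to both lattices, with $p_c$ the site threshold of the lattice in use. Positive constants $c,C$ may change from line to line. We write ``w.h.p.'' for ``with probability tending to one''.

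Give the sites of $\mathbb Z^2$ independent exponential clocks $E_x$ of mean one. A site is occupied a time $E_x$ after it first comes within range of an occupied site. Since the clocks have no memory, this reproduces the growth rule.

A \emph{$d$-path} is a sequence of sites with steps of length at most $d$. Let $\tau(x,y)$ be the least sum of clocks along a $d$-path in $\Lambda$ from $x$ to $y$, with the two endpoints left out. Then $x$ comes within range at time $A(x)=\tau(x_0,x)$. Apart from the seed, the occupied set at time $t$ is
\begin{equation}
\omega_t=\{x\in\Lambda: E_x\le t-A(x)\}.
\label{omega}
\end{equation}

Define $t_c$ by $p_c=1-e^{-t_c}$. The growth does not depend on $E_{x_0}$, so we may condition on $E_{x_0}\le t_c/2$. Then $\omega_t$ is exactly the occupied set for $t\ge t_c/2$. This conditioning multiplies error probabilities and upper bounds on means by at most a constant, and we ignore it in such estimates.

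The main parameter of the problem is
\[
\delta=L/d^3 .
\]
We show next that it is the time the front needs to cross the sample, up to an error of order
\[
h=C_0\,d^{-2}\log L,
\]
where $C_0$ is a large constant. Cut $\Lambda$ by a grid into \emph{cells} with sides between $d/6$ and $(d+1)/2$. Sites in equal or touching cells are within distance $d$.

\begin{lemma}\label{speed}
With probability at least $1-CL^{-4}$:

(a) Every cell contains a clock at most $h/20$. As a consequence, $\tau$ is unchanged when each $E_x$ is replaced by $\min\{E_x,h\}$, and $\tau(x,z)\le\tau(x,y)+\tau(y,z)+h$.

(b) $\tau(x,y)\le C|x-y|/d^3+h$ for all $x,y\in\Lambda$.

(c) The clocks on any $d$-path in $\mathbb Z^2$ that starts in $\Lambda$ and consists of $k\ge\log L$ distinct sites sum to at least $ck/d^2$.
\end{lemma}

\emph{Proof.} The smallest clock in a cell is exponential with rate at least $d^2/36$. A union bound gives the first claim of (a). An interior site of a $d$-path can then be bypassed through at most $14$ cells, at a cost below $h$. Hence optimal paths avoid clocks of size $h$ or more, both before and after truncation. The triangle inequality follows by joining two paths at $y$ and using the truncated clock there.

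For (b), join $x$ to $y$ through a fixed chain of $n\le 6|x-y|/d+2$ cells, using the smallest clock in each. By the exponential Markov inequality, their sum exceeds $72(n+u)/d^2$ with probability at most $e^{-u}$. Take $u=8\log L$ and sum over pairs.

For (c), there are at most $L^2(9d^2)^k$ such paths. Each has sum below $ck/d^2$ with probability at most $(ck/d^2)^k/k!\le(ec/d^2)^k$. Choose $9ec\le e^{-6}$ and sum over $k$. \hfill$\square$

Parts (a) and (b) give
\begin{equation}
|A(x)-A(y)|\le C|x-y|/d^3+2h .
\label{lip}
\end{equation}
On the scale of the sample, $A$ has a deterministic profile.

\begin{lemma}\label{shape}
Let $L\to\infty$ with $d\log L=o(L)$, and with either $d$ fixed or $d\to\infty$. There is a norm $\mu$, with the symmetries of the square, such that
\[
\frac1L\max_{x,y\in\Lambda}\bigl|d^3\tau(x,y)-\mu(y-x)\bigr|\to0
\]
in probability. The norm is the same for all sequences with $d\to\infty$.
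\end{lemma}

\emph{Proof.} Let $\hat\tau$ be defined like $\tau$, with paths allowed in all of $\mathbb Z^2$. We first show that, for fixed $u,v\in[0,1]^2$,
\begin{equation}
d^3\hat\tau(\lfloor Lu\rfloor,\lfloor Lv\rfloor)/L\to\mu(v-u)
\label{plane}
\end{equation}
in probability. For fixed $d$ this is the usual consequence of the subadditive ergodic theorem~\cite{Kingman,ADH}, applied to $\hat\tau(x,y)+E_y$.

For $d\to\infty$, take a Poisson process of unit intensity on $\mathbb R^2\times(0,\infty)$ and call the last coordinate the mark. Let $\tau_r(u,v)$ be the least sum of marks along a chain of Poisson points that leads from $u$ to $v$ in steps of length at most $r$. Let $b(v)$ be the sum of the lowest marks in the sixteen squares of side $1/2$ that tile $v+[-1,1]^2$. These points can bridge any two chains that meet at $v$. Thus $\tau_1(u,v)+b(v)$ is stationary, subadditive and integrable, and the same theorem gives $\tau_1(\rho u,\rho v)/\rho\to\mu(v-u)$ as $\rho\to\infty$.

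Realize $E_x$ as the lowest mark above $x+[0,1)^2$. Then
\[
\tau_{d+1}(x,y)\le\hat\tau(x,y)\le\tau_d(x,y).
\]
By scaling, $\tau_r(x,y)$ has the law of $r^{-2}\tau_1(x/r,y/r)$, and (\ref{plane}) follows. In both cases $\mu$ is homogeneous, subadditive and symmetric. It is positive by Lemma~\ref{speed}(c).

It remains to confine the paths to $\Lambda$. Clearly $\tau\ge\hat\tau$. For $u,v$ in the open unit square, cut the segment from $Lu$ to $Lv$ into $q$ equal pieces. By (\ref{plane}) and Lemma~\ref{speed}(c), the optimal path for each piece stays w.h.p.\ within distance $CL/q+d\log L$ of its start. For large fixed $q$ it therefore lies in $\Lambda$. Joining the pieces costs at most $qh=o(L/d^3)$, so (\ref{plane}) holds for $\tau$ as well. Finally, Lemma~\ref{speed}(a,b) extends the estimate from a fine finite grid of pairs $(u,v)$ to all pairs. \hfill$\square$

\section{Results}

We compare $\omega_t$ with the sets
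\[
B(s)=\{x\in\mathbb Z^2:E_x\le t_c+s\}.
\]
Each is ordinary percolation, with density $p_c+(1-p_c)(1-e^{-s})$. Let $\theta(s)$ be the density of its infinite cluster, so that $\theta(s)=0$ for $s\le0$. Let $\pi_s(n)$ be the probability that a given site is connected in $B(s)$ to distance $n$, so that $\pi=\pi_0$.

For $s>0$, let $\xi(s)$ be Kesten's correlation length, which has the same order in $B(s)$ and $B(-s)$. Only its order matters. We take it continuous and strictly decreasing on $(0,t_c/2]$, and equal to $1$ for $s\ge t_c/2$. The critical window $w$ is defined by $\xi(w)=L$.

We use the following standard facts, valid on both lattices~\cite{K82,K87,Nnear}. A convenient summary for the triangular lattice is in Sec.~2.2 of Ref.~\cite{BKN}. Rectangles have a fixed aspect ratio, on which the constants may depend.

(F1) Fix $K$. If $0<s\le t_c/2$ and $n\le K\xi(s)$, crossing probabilities of rectangles of size $n$ in $B(\pm s)$ are bounded away from $0$ and $1$, and $\pi_{\pm s}(n)\asymp\pi(n)$.

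(F2) For $s>0$, the probability that $B(s)$ fails to cross a rectangle of size $n$, or that $B(-s)$ crosses it, is at most $Ce^{-cn/\xi(s)}$.

(F3) $\theta(s)\asymp\pi(\xi(s))$, and for $n\ge\xi(s)$,
\[
\theta(s)\le\pi_s(n)\le(1+Ce^{-cn/\xi(s)})\,\theta(s).
\]

(F4) We have $\xi(s)\ge c/s$~\cite{CCFS}. There is $\alpha>0$ such that, for $\lambda\ge1$,
\begin{gather*}
c\lambda^{-1/2}\pi(n)\le\pi(\lambda n)\le C\lambda^{-\alpha}\pi(n),\\
c\lambda^{-1/\alpha}\xi(s)\le\xi(\lambda s)\le\max\{1,C\lambda^{-\alpha}\xi(s)\}.
\end{gather*}
The last line is Kesten's scaling relation combined with the a priori bounds on the four-arm probability.

These facts imply $w\ge c/L$ and, for $s>0$ and $\lambda\ge1$,
\begin{gather}
\theta(\lambda s)\le C\lambda^{C}\theta(s),\label{doubling}\\
\pi_s(r)^2\le C\theta(s)^2\max\{1,\xi(s)/(r+1)\}.\label{arm}
\end{gather}
If $S$ is the first level $s$ at which $B(s)$ spans $\Lambda$, they also give
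\begin{equation}
P(|S|>kw)\le Ce^{-c\min\{k^\alpha,L\}},\qquad k\ge1.
\label{Stail}
\end{equation}

\begin{theorem}\label{mean}
Uniformly in $L\ge2$ and $1\le d\le L$,
\[
\langle M\rangle\asymp L^2\theta(\delta+w)\asymp L^2\pi\bigl(\min\{L,\xi(\delta)\}\bigr).
\]
\end{theorem}

The second comparison is immediate from (F3) and (F4). Inserting (\ref{exps}) and $\delta\asymp L^{1-3\gamma}$ gives Eq.~(\ref{Df}).

When $\delta\gg w$ we can replace the constants by an exact formula. Put $U=x_0/L$ and $m=\mu(1,0)$, and for $u\in[0,1]^2$ define
\[
R=m\max\{U_1,1-U_1\},\qquad g(u)=R-\mu(u-U).
\]
Thus $R$ is the $\mu$-distance from the rescaled seed to the farther vertical side. Integrals below are over the unit square.

\begin{theorem}\label{exact}
Let $L\to\infty$ with $\delta/w\to\infty$ and $d\ge(\log L)^3$. Then
\begin{equation}
\frac{M}{L^2I}\to1,\qquad I=\int\theta\bigl(\delta g(u)\bigr)\,du,
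\label{law}
\end{equation}
in probability. If also $\delta\to0$, then
\begin{equation}
\frac{p^*-p_c}{\delta}-(1-p_c)\int g(u)\,du\to0
\label{shift}
\end{equation}
in probability and in mean. In particular $(\langle p^*\rangle-p_c)/\delta$ tends to a constant that is at least $(1-p_c)m/12$.
\end{theorem}

On the triangular lattice, (\ref{law}) covers $d=\lfloor L^\gamma\rfloor$ for all $0<\gamma<7/12$.

We treat the threshold first and then the mass. Write $\Delta=\delta+w$. If $d\log L\le L$ then $h\le C\delta$, and otherwise $h\le C(\log L)^3/L^2\le Cw$. So Lemma~\ref{speed} gives, for every $d$,
\begin{equation}
\max_x A(x)\le C_1\Delta
\label{Amax}
\end{equation}
with probability at least $1-CL^{-4}$.

\medskip
\emph{The threshold.} Consider a sequence with $L\to\infty$ and $\delta/w\to\infty$, and with $d$ either fixed or tending to infinity. We call this the \emph{gradient regime}. In it, constants may depend on $\mu$. Since $w\ge c/L$, we have $d=o(L^{2/3})$, so Lemma~\ref{shape} applies.

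Fix a small $\varepsilon>0$. By (F4), $\xi(\varepsilon\delta)=o(L)$. We condition on the seed and write $g(x)$ for $g(x/L)$. By Lemma~\ref{shape}, w.h.p.
\[
|A(x)-\delta(R-g(x))|\le\varepsilon\delta\quad\text{for all }x\in\Lambda.
\]
Symmetry and convexity of $\mu$ give
\begin{equation}
m|u_1|\le\mu(u)\le m(|u_1|+|u_2|).
\label{norm}
\end{equation}

Let $t_\pm=t_c+\delta(R\pm3\varepsilon)$. In the strip of width $\varepsilon L/m$ along the farther vertical side, $g\le\varepsilon$. There $\omega_{t_-}$ is contained in $B(-\varepsilon\delta)$. In a horizontal strip of height $\varepsilon L/m$ that contains the seed, $g\ge-\varepsilon$. There $\omega_{t_+}$ contains $B(\varepsilon\delta)$. By (F2), the spanning time $t^*$ lies w.h.p.\ in $(t_-,t_+]$. For all $t\in[t_-,t_+]$ we have, site by site in $\Lambda$,
\begin{equation}
B\bigl(\delta(g-4\varepsilon)\bigr)\subset\omega_t\subset B\bigl(\delta(g+4\varepsilon)\bigr).
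\label{sandwich}
\end{equation}

Suppose now that $\delta\to0$. The two outer sets in (\ref{sandwich}) have independent sites. Their densities have means $p_c+(1-p_c)\delta(\int g\mp4\varepsilon)+o(\delta)$ and standard deviations $O(1/L)=o(\delta)$. This proves (\ref{shift}) in probability.

On the event (\ref{Amax}), $p^*$ lies between the densities of $B(S-C_1\Delta)$ and $B(S+C_1\Delta)$ in $\Lambda$. The largest deviation of the density of $B(s)$ from its mean, over all $s$, has mean square $O(L^{-2})$ by the Dvoretzky--Kiefer--Wolfowitz inequality. With (\ref{Stail}) this gives $\langle(p^*-p_c)^2\rangle\le C\delta^2$, so (\ref{shift}) also holds in mean. Finally, $\langle R\rangle\to3m/4$, while (\ref{norm}) bounds the limiting mean of $\int\mu(u-U)\,du$ by $2m/3$. The difference is at least $m/12$.

\medskip
\emph{Upper bound on the mean mass.} Let $d$ be arbitrary again. Let $N(s)$ count the sites of $\Lambda$ that are connected in $B(s)$ to distance $(L-1)/2$. For $s\ge w$, (F1), (F3) and (F4) give $\langle N(s)\rangle\le CL^2\theta(s)$.

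Suppose that (\ref{Amax}) holds and $S\le(k+1)\Delta$, with $k\ge0$. Then the sample has spanned by time $t_c+(k+1+C_1)\Delta$, and hence
\[
M\le N_k:=N\bigl((k+1+C_1)\Delta\bigr).
\]
The variable $N_k$ decreases with each clock, while $S$ increases. By Harris' inequality,
\[
\langle N_k\,1_{S>k\Delta}\rangle\le\langle N_k\rangle\,P(S>k\Delta).
\]
Use this for $1\le k\le L^{1/\alpha}$, and use $M\le L^2$ for larger $S$ and when (\ref{Amax}) fails. Equations (\ref{doubling}) and (\ref{Stail}) yield
\[
\langle M\rangle\le CL^2\theta(\Delta)\sum_{k\ge0}(k+1)^Ce^{-ck^\alpha}+CL^{-2}.
\]
As $\theta(\Delta)\ge c\pi(L)\ge cL^{-1/2}$, this is the upper bound in Theorem~\ref{mean}.

\medskip
\emph{Lower bound inside the critical window.} Suppose that $\delta\le Kw$ for a fixed $K$ and that $L$ is large. Put $s=C_1(K+1)w$, so that $\xi(s)\asymp L$. Let $Q$ be the square of side $L/9$ centered in the left third of $\Lambda$.

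Let $F$ be the event that, in the left third, $B(-s)$ contains a circuit around $Q$ within distance $L/9$ of it, joined to a top--bottom crossing of $\Lambda$. Let $Y$ count the sites of $Q$ that are connected in $B(-s)$ to distance $L/3$. On $F$, all these sites are joined to the crossing. By (F1) and Harris' inequality, $\langle Y1_F\rangle\ge cL^2\pi(L)$.

Let $G$ be the event that the seed is in the left half and that $B(0)$ does not cross the right third horizontally. It is independent of $(F,Y)$ and has probability at least $c$.

When $F$, $G$ and (\ref{Amax}) hold, the sample has not spanned at time $t_c$, but $B(-s)\cap\Lambda$ is already occupied. The spanning cluster must later meet the top--bottom crossing, so $M\ge Y$. Therefore
\begin{equation}
\langle M\rangle\ge c(K)\,L^2\pi(L).
\label{lowcrit}
\end{equation}

\medskip
\emph{The mass in the gradient regime.} We use a standard gluing construction. Cut $\Lambda$ by a grid into \emph{blocks} with sides between $b$ and $2b$. The \emph{array} of a block is the $3\times3$ group of blocks centered on it, truncated at the boundary of $\Lambda$. A block is \emph{good} if each row of its array has an occupied horizontal crossing and each column has an occupied vertical crossing. These crossings form its \emph{net}. By planarity:

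(N1) A net is connected, and the nets of touching good blocks intersect.

(N2) A path in $\Lambda$ that visits a good block and leaves its array meets its net.

Set $\ell=\sqrt{L\,\xi(\varepsilon\delta)}$, so that $\xi(\varepsilon\delta)\ll\ell\ll L$. For large $L$, the function $g$ varies by less than $\varepsilon$ over distance $\ell$. Take $b=\ell/10$. Since $(L/\ell)^2e^{-c\ell/\xi(\varepsilon\delta)}\to0$, (F2) shows that w.h.p.\ all blocks are good in $B(\varepsilon\delta)$, and $B(-\varepsilon\delta)$ has no path of diameter $\ell$ in $\Lambda$.

Define two counts. Let $N^+$ count the sites $x\in\Lambda$ with $g(x)\ge-6\varepsilon$ that are connected to distance $\ell$ in $B(\delta(g(x)+7\varepsilon))$. Let
\[
D=\{x\in\Lambda:g(x)\ge6\varepsilon\}.
\]
Let $N^-$ count the sites $x\in D$, farther than $\ell$ from the boundary of $\Lambda$, that are connected to distance $\ell$ in $B(\delta(g(x)-5\varepsilon))$. All levels used here lie between $\varepsilon\delta$ and $C\delta$.

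By (\ref{sandwich}), a site of the spanning cluster with $g<-6\varepsilon$ would start a path of diameter $\ell$ in $B(-\varepsilon\delta)$. Its other sites are all counted by $N^+$. Thus $M\le N^+$ w.h.p.

The set $D$ is connected, because $g$ does not decrease when either coordinate moves toward that of the seed. By (\ref{sandwich}), the nets of the blocks that meet $D$ are occupied at time $t_-$. By (N1) they lie in a single cluster $\mathcal K$ of $\omega_{t_-}$, which we call the \emph{bulk}. By (\ref{sandwich}) and (N2), the bulk contains every site counted by $N^-$.

Both counts are concentrated. The contributions of two sites at distance $r>2\ell$ are independent. For $r\le2\ell$, both sites are counted with probability at most $\pi_{C\delta}(r/3)^2$, by independence in disjoint boxes. Summing (\ref{arm}) over pairs gives
\[
\operatorname{Var}N^\pm\le CL^2\ell^2\theta(\delta)^2=o\bigl(L^4\theta(\delta)^2\bigr).
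\]
By (F3) and the monotonicity of $\theta$, their means satisfy
\begin{align*}
\langle N^+\rangle/L^2&\le\textstyle\int\theta(\delta(g+8\varepsilon))+o(\theta(\delta)),\\
\langle N^-\rangle/L^2&\ge\textstyle\int\theta(\delta(g-7\varepsilon))-o(\theta(\delta)).
\end{align*}

The area of a $\mu$-ball is proportional to the square of its radius. Hence $g(u)$ has a bounded probability density when $u$ is uniform. The two integrals therefore differ by at most
\begin{multline*}
C\int_{-\infty}^{R}\bigl[\theta(\delta(z+8\varepsilon))-\theta(\delta(z-7\varepsilon))\bigr]dz\\
\le 15C\varepsilon\,\theta(\delta(R+8\varepsilon)),
\end{multline*}
which is at most $C\varepsilon\theta(\delta)$, and $I$ lies between them.

Let $Z$ be the set of sites of $\Lambda$ within distance $L/8$ of the seed. By (\ref{norm}), $g\ge m/4$ on $Z$. Thus $Z\subset D$, and $I\asymp\theta(\delta)$ by (\ref{doubling}). Altogether, w.h.p.,
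\begin{equation}
M\le(1+C\varepsilon)L^2I,\qquad|\mathcal K|\ge(1-C\varepsilon)L^2I.
\label{bulk}
\end{equation}

Now suppose that the seed satisfies
\begin{equation}
m\max\{U_2,1-U_2\}\le R-6\varepsilon,
\label{half}
\end{equation}
which has limiting probability $1/2-O(\varepsilon)$. Then the whole column through the seed lies in $D$. The bulk joins the top and bottom sides, so the spanning cluster contains it. By (\ref{bulk}),
\begin{equation}
\langle M\rangle\ge cL^2\theta(\delta)
\label{lowgrad}
\end{equation}
for large $L$ in the gradient regime.

This completes the proof of Theorem~\ref{mean}. Indeed, if the lower bound were not uniform, $\langle M\rangle/(L^2\theta(\Delta))$ would tend to zero along some sequence, necessarily with $L\to\infty$. A subsequence would either have $\delta/w$ bounded or be in the gradient regime. This contradicts (\ref{lowcrit}) or (\ref{lowgrad}).

\medskip
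\emph{The spanning cluster contains the bulk.} For the other seeds, a thin cluster might run along the front and span the sample without touching the bulk. The next lemma excludes this. By (N2), a spanning cluster that visits $Z\subset D$ contains $\mathcal K$. So the lemma and (\ref{bulk}) give (\ref{law}) and finish the proof of Theorem~\ref{exact}.

\begin{lemma}
If $L\to\infty$, $\delta/w\to\infty$ and $d\ge(\log L)^3$, then w.h.p.\ the spanning cluster visits $Z$.
\end{lemma}

\emph{Proof.} We adapt the extremal-crossing argument of Ref.~\cite{Ngrad} to a random profile and a random time. Define the front width $\sigma$ by $\sigma=\xi(\sigma/d^3)$, and put
\[
v=\sigma/d^3,\qquad J=L/\sigma=\delta/v .
\]
By (F4), $\sigma\ge cd^{3/2}$. Hence $v\to0$, $h=o(v)$ and $\sigma/d\gg\log L$. Also $J\to\infty$, since bounded $J$ would give $\xi(\delta)=\xi(Jv)\ge cL$. We now use blocks with $b=\sigma$.

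\emph{Step 1: descent to the seed.} Follow the optimal $d$-path from a site $x$ back to $x_0$. Record every $\lfloor\sigma/d\rfloor$-th site, and finally the seed. This gives a sequence $x=y_0,y_1,\dots,x_0$ of at most $L^2$ sites, with steps of length at most $\sigma$. By Lemma~\ref{speed}(c), $A$ drops by at least $cv$ at each step except possibly the last. With (\ref{lip}), w.h.p.\ for every $x$,
\begin{equation}
A(z)\le A(x)-(cj-C)v\quad\text{if }|z-y_j|\le4\sigma .
\label{descent}
\end{equation}

Let $\mathcal G$ be the information carried by the seed and the truncated clocks $\min\{E_x,h\}$. Let $H$ be the event that every cell has a clock at most $h/20$, and that every $x$ has such a sequence satisfying (\ref{descent}) for the truncated passage times. Then $H$ is determined by $\mathcal G$ and holds w.h.p. On $H$ the truncation does not alter $A$, so $A$ is determined by $\mathcal G$. We condition on $\mathcal G$ and assume $H$.

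The clocks are still independent. Each is either known and below $h$, or equal to $h$ plus a fresh exponential. So a site with $t-A(z)-h\ge t_c+s\ge0$ belongs to $\omega_t$ with probability at least the density of $B(s)$.

\emph{Step 2: connection to a fixed path.} Fix $t$ and put $n=\lfloor J^{1/2}\rfloor$. Call a left--right path \emph{$t$-admissible} if it contains $n$ sites, at mutual distances at least $L/(2n)$, with $A\le t-t_c+2v$. We claim that, for a fixed admissible path, $\omega_t$ connects $Z$ to it with conditional probability $1-o(1/J)$. The error is uniform in $t$, in the path and in the conditioning.

Start a sequence $(y_j)$ from each of the $n$ sites. By (\ref{descent}), on the array of the block containing $y_j$ the configuration dominates $B((cj-C)v)$. Recall that $\xi(v)=\sigma$. By (F1) and Harris' inequality, this block is good with probability at least $c$. By (F2) and (F4), it fails to be good with probability at most $Ce^{-c\min\{j^\alpha,\sigma\}}$ once $j$ exceeds a constant.

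Let $j_*=\lfloor J^{1/4}\rfloor$. Multiplying these bounds by Harris' inequality, the blocks with $j\le j_*$ in one sequence are all good with probability at least a constant $c_1>0$. These events are independent for the $n$ sequences, because $2(j_*+4)\sigma<L/(2n)$ for large $J$. The probability that no sequence consists entirely of good blocks is thus at most
\[
(1-c_1)^n+Cn\sum_{j>j_*}e^{-cj^\alpha}+CnL^2e^{-c\sigma}=o(1/J).
\]
For the last term we used $\sigma\ge c(\log L)^{9/2}$. A sequence of good blocks gives a connected union of nets by (N1). This union meets the path by (N2), and it comes within $4\sigma<L/8$ of the seed. The claim follows.

\emph{Step 3: the random crossing.} By (F2), the unconditional probability that $B(-v)$ contains a path in $\Lambda$ of diameter $L/(5n)$ is at most $Cn^2e^{-cJ/n}\to0$. Assume there is none. Take $n$ vertical strips of width $L/(4n)$, separated by gaps of at least $L/(2n)$. Any left--right crossing of $\omega_{t+v}$ then has a site with $E_x>t_c-v$ in each strip. By (\ref{omega}), such a site has $A(x)\le t-t_c+2v$. So for all $t$ at once, every crossing of $\omega_{t+v}$ is $t$-admissible.

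Fix $t$, and let $\Gamma^+$ be the highest left--right crossing of $\omega_{t+v}$, if there is one. Given $\mathcal G$, the event that $\Gamma^+$ equals a given path depends only on the clocks on and above that path~\cite{K82}. If $Z$ lies below the path, any connection from $Z$ to it begins with a piece that stays below it and ends at one of its neighbors. The existence of such a piece depends only on the clocks below the path.

Step 2 therefore gives the following, except with probability $o(1/J)$. If $\Gamma^+$ is $t$-admissible and $Z$ lies below it, then $\omega_t$ connects $Z$ to a neighbor of $\Gamma^+$. The same holds for the lowest crossing, with ``above'' in place of ``below''. There are $O(J)$ multiples of $v$ in $[t_--v,t_+]$, so w.h.p.\ both statements hold for all of them.

Choose such a multiple with $t<t^*\le t+v$, and let $\Gamma$ be a left--right crossing in the spanning cluster. If $\Gamma$ visits $Z$ we are done. Otherwise $Z$ lies on one side of $\Gamma$, say below. The highest crossing $\Gamma^+$ of $\omega_{t+v}$ lies on or above $\Gamma$. Hence there is a path in $\omega_t\subset\omega_{t^*}$ from $Z$ to a neighbor of $\Gamma^+$. Extended by one step, it leads from below $\Gamma$ to a site on or above $\Gamma$. So it meets $\Gamma$ or ends next to it, and it belongs to the spanning cluster. \hfill$\square$

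\section{Discussion}

Theorem~\ref{mean} decides the question raised in Ref.~\cite{YZBH}. For every fixed $d$, the mean mass is of order $L^2$ once $L\ge d^3$. This confirms the value found there for $d=1$ and rules out an asymptotic dimension that varies with $d$. Moreover, $\langle M\rangle\ge cL^2\pi(L)$ for all $d$, so no choice of $d$ as a function of $L$ gives a dimension below the uncorrelated one. Neither conclusion needs the values of the exponents. By (F4), it is also unconditional on both lattices that the mean mass is smaller than $L^2$ by a power of $L$ exactly when $\gamma>1/3$.

With the exponents (\ref{exps}), a sample of large range $d$ passes through three stages as $L$ grows. Up to subpolynomial factors,
\[
\langle M\rangle\approx\begin{cases}
L^{91/48}, & L\le d^{12/7},\\
L^{77/36}\,d^{-5/12}, & d^{12/7}\le L\le d^3,\\
L^2, & L\ge d^3 .
\end{cases}
\]
The first crossover occurs when the sample is as wide as the front, $L\approx\sigma$. In the middle stage the slope of $\log\langle M\rangle$ against $\log L$ is $77/36$, which exceeds $2$. For $d=40$ the two crossover lengths are about $560$ and $64000$, apart from prefactors. Both exceed the sizes simulated in Ref.~\cite{YZBH}, and the estimate $1.80$ cannot be asymptotic.

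The continuously varying dimension in Eq.~(\ref{Df}) does not require a new fixed point. By the time the far side becomes critical, the region around the seed is supercritical by an amount of order $L/d^3$. Equation (\ref{law}) says that the spanning cluster is the ordinary infinite cluster of this region, with its density evaluated locally. The same mechanism raises the threshold. By (\ref{shift}), the mean threshold lies above $p_c$ throughout $w\ll\delta\ll1$, so no dip survives in this range. The shift is of order $L/d^3$, much larger than the usual finite-size shift $w$.

Two points remain open. One is the proof of (\ref{exps}) for the square lattice, which is a problem of ordinary percolation. The other is the exact law (\ref{law}) for $d<(\log L)^3$. There we have proved it only for the half of the seed positions covered by (\ref{half}), although Theorem~\ref{mean} holds without restriction.

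In conclusion, we have determined the mass of the spanning cluster, up to constant factors, for all correlation ranges and system sizes. It has two crossovers, at $d\approx L^{1/3}$ and $d\approx L^{7/12}$. Between them the fractal dimension interpolates linearly in $\log d/\log L$, and the mass and threshold are asymptotically explicit functions of the seed position.

\begin{thebibliography}{99}
\bibitem{SA} D. Stauffer and A. Aharony, \emph{Introduction to Percolation Theory}, 2nd ed. (Taylor \& Francis, London, 1992).
\bibitem{K87} H. Kesten, Commun. Math. Phys. \textbf{109}, 109 (1987).
\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. \textbf{7}, no.~2 (2002).
\bibitem{SW} S. Smirnov and W. Werner, Math. Res. Lett. \textbf{8}, 729 (2001).
\bibitem{W84} A. Weinrib, Phys. Rev. B \textbf{29}, 387 (1984).
\bibitem{YZBH} H. Yang, W. Zhang, N. Bray-Ali and S. Haas, arXiv:0908.0104.
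\bibitem{YH} H. Yang and S. Haas, arXiv:1301.7160.
\bibitem{Eden} M. Eden, in \emph{Proc. Fourth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~4 (1961), p.~223.
\bibitem{Rich} D. Richardson, Proc. Cambridge Philos. Soc. \textbf{74}, 515 (1973).
\bibitem{ADH} A. Auffinger, M. Damron and J. Hanson, \emph{50 Years of First-Passage Percolation} (AMS, Providence, 2017).
\bibitem{Deijfen} M. Deijfen, Adv. Appl. Probab. \textbf{35}, 303 (2003).
\bibitem{SRG} B. Sapoval, M. Rosso and J.-F. Gouyet, J. Physique Lett. \textbf{46}, L149 (1985).
\bibitem{Ngrad} P. Nolin, Ann. Probab. \textbf{36}, 1748 (2008).
\bibitem{BCKS} C. Borgs, J. T. Chayes, H. Kesten and J. Spencer, Commun. Math. Phys. \textbf{224}, 153 (2001).
\bibitem{CN} L. Chayes and P. Nolin, arXiv:0705.3570.
\bibitem{Kingman} J. F. C. Kingman, Ann. Probab. \textbf{1}, 883 (1973).
\bibitem{K82} H. Kesten, \emph{Percolation Theory for Mathematicians} (Birkh\"auser, Boston, 1982).
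\bibitem{Nnear} P. Nolin, Electron. J. Probab. \textbf{13}, 1562 (2008).
\bibitem{BKN} J. van den Berg, D. Kiss and P. Nolin, arXiv:1512.05335.
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. \textbf{57}, 2999 (1986).
\end{thebibliography}

\end{document}
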